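\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}

\newcommand{\ord}{\mathrm{ord}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\title{Delta invariants of smooth cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $\delta$-invariant of every smooth cubic threefold, both globally and at each point.
The global invariant equals $\frac{6}{5}$, $\frac{26}{21}$, $\frac{54}{43}$ or $\frac{14}{11}$,
according to the singularities of the hyperplane sections.
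\end{abstract}

\maketitle

We work over the field of complex numbers.

\section{Introduction}
\label{section:intro}

A Fano manifold with finite automorphism group carries a K\"ahler--Einstein metric
exactly when it is $K$-stable \cite{CDS,Tian}.
This property is governed by one number, introduced by Fujita and Odaka in \cite{FO}.
Let us recall its definition.

Let $X$ be a Fano manifold, let $H$ be an ample divisor on it, and put $d_k=h^0(X,kH)$.
A \emph{$k$-basis type divisor} of $H$ is a $\mathbb{Q}$-divisor
$$
D=\frac{1}{kd_k}\Big(\mathrm{div}(s_1)+\cdots+\mathrm{div}(s_{d_k})\Big),
$$
where $s_1,\ldots,s_{d_k}$ is a basis of $H^0(X,kH)$.
For a prime divisor $F$ over $X$, let $A(F)$ be its log discrepancy, and let
$S_H(F)=\lim_{k\to\infty}\max_D\ord_F(D)$.
For a point $P\in X$, put
\begin{equation}
\label{equation:delta}
\delta_P(H)=\lim_{k\to\infty}\inf_D\mathrm{lct}_P(X,D)=\inf_{F}\frac{A(F)}{S_H(F)},
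\end{equation}
where $F$ runs over the divisors whose centers contain $P$.
For the second equality, see \cite{BJ} and \cite[\S2.2]{AZ}.
Finally, put $\delta_P(X)=\delta_P(-K_X)$ and $\delta(X)=\inf_P\delta_P(X)$.

\begin{theorem}[\cite{FO,BJ,LXZ}]
A Fano manifold $X$ is $K$-stable if and only if $\delta(X)>1$.
\end{theorem}

The inequality $\delta(X)>1$ is now known in many cases.
Its proofs rarely give the value of $\delta(X)$,
because this requires an estimate that covers all divisors over $X$ and loses nothing.
For smooth cubic surfaces, Park and Won obtained the bound $\frac{36}{31}$ in \cite{PW}.
Cheltsov and Zhang, looking for a method that could work in higher dimensions, raised it to $\frac{6}{5}$ in \cite{CZ}.
The exact answer is due to Abban and Zhuang.

\begin{theorem}[{\cite[Corollary~4.15]{AZ}}]
The $\delta$-invariant of a smooth cubic surface is $\frac{3}{2}$ if the surface has an Eckardt point,
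and $\frac{27}{17}$ otherwise.
\end{theorem}

Now let $X\subset\PP^4$ be a smooth cubic threefold.
Liu and Xu proved in \cite{LX} that $X$ is $K$-stable, and a second proof was given in \cite{AZ}.
For recent results on $K$-stability of cubics and quartics of any dimension, see \cite{LXquartic} and the references there.
Denote by $T_P$ the hyperplane section of $X$ that is singular at $P$.
If $T_P$ is a cone with vertex $P$, then $P$ is called an \emph{Eckardt point}.
At such a point, one has $\delta_P(X)=\frac{6}{5}$ by \cite[Theorem~1.3]{AZ}.
As far as we know, the number $\delta(X)$ has not been computed.
Our main result is

\begin{theorem}
\label{theorem:main}
Let $X$ be a smooth cubic threefold in $\PP^4$. Then
$$
\delta(X)=\left\{
\aligned
&\tfrac{6}{5}&&\text{if $X$ has an Eckardt point},\\
&\tfrac{26}{21}&&\text{if it has none, but a hyperplane section has an $\mathrm{E}_6$ singularity},\\
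&\tfrac{54}{43}&&\text{if neither occurs, but a hyperplane section has a $\mathrm{D}_5$ singularity},\\
&\tfrac{14}{11}&&\text{in all other cases}.
\endaligned\right.
$$
\end{theorem}

All four values occur. They are attained, respectively, by the Fermat cubic,
by a triple cover of $\PP^3$ branched in a general cubic surface, by the Klein cubic, and by a general cubic.

Abban and Zhuang expect that, on a Fano hypersurface with an Eckardt point, this point computes the $\delta$-invariant,
and that such hypersurfaces have the smallest $\delta$-invariants \cite[\S1]{AZ}.
Theorem~\ref{theorem:main} confirms both expectations for cubic threefolds.

\begin{corollary}
Every smooth cubic threefold $X$ has $\delta(X)\geqslant\frac{6}{5}$,
with equality if and only if $X$ has an Eckardt point.
\end{corollary}

We deduce Theorem~\ref{theorem:main} from a complete description of the function $P\mapsto\delta_P(X)$.
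If $P$ is not an Eckardt point, then the lines in $X$ through $P$ form a scheme of length six.
Let $m$ be the largest multiplicity of a point of this scheme.

\begin{theorem}
\label{theorem:local}
The number $\delta_P(X)$ is given by the table below.
It is computed by the weighted blow up of $P$ with weights $w$ in suitable linear coordinates.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c||c|c|c|}
\hline
P\in T_P & w & \delta_P(X) & P\in T_P & w & \delta_P(X)\\
\hline
\mathrm{A}_1,\ m\leqslant 3 & (1,1,1) & 4/3   & \mathrm{A}_4 & (2,3,1) & 9/7\\
\mathrm{A}_1,\ m=4          & (2,3,4) & 54/41 & \mathrm{A}_5 & (2,4,1) & 14/11\\
\mathrm{A}_1,\ m=5          & (3,4,5) & 72/55 & \mathrm{D}_4 & (3,2,2) & 14/11\\
\mathrm{A}_1,\ m=6          & (4,5,6) & 30/23 & \mathrm{D}_5 & (4,3,2) & 54/43\\
\mathrm{A}_2                & (1,1,1) & 4/3   & \mathrm{E}_6 & (6,4,3) & 26/21\\
\mathrm{A}_3                & (2,2,1) & 30/23 & \text{Eckardt} & (1,1,1) & 6/5\\
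\hline
\end{array}
$$
\end{theorem}

In particular, all these numbers are rational.
On cubic surfaces, irrational local values do occur \cite{AZ}.

Our proof uses neither volumes of divisors nor Zariski decompositions.
It rests on a \emph{Wronskian estimate} (Theorem~\ref{theorem:Wronskian}),
which replaces an arbitrary divisor over $X$ by a choice of weights on a tangent space.
The idea of controlling a determinant by its lowest term along the diagonal goes back to the theory of Weierstrass points.
In harmonic analysis, it was combined with invariant theory by Gressman \cite{Gressman}.
The Wronskian estimate is sharp at most points of $X$.
At the remaining points, we apply it after a degeneration, using the compatible bases of \cite{AZ}.
The estimate holds in any dimension, but our case analysis does not,
and we do not compute $\delta$-invariants of cubics of dimension four or more.

Section~\ref{section:tools} contains the Wronskian estimate and two standard lemmas.
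In Section~\ref{section:mult}, we use it to bound multiplicities of basis type divisors on cubic threefolds and their degenerations.
Theorems~\ref{theorem:local} and \ref{theorem:main} are proved in Section~\ref{section:proof}.

\section{Basic tools}
\label{section:tools}

Let $\kappa$ be a field. Give the variables of $\kappa[\xi_1,\ldots,\xi_n]$ weights
$0\leqslant w_1\leqslant\cdots\leqslant w_n$.
The weight $w(h)$ of a polynomial or a power series $h$ is the least weight of its monomials,
and $\ini(h)$ is the sum of its terms of this weight.
This defines a decreasing filtration of the polynomial ring.
It depends only on the weights and on the flag $\langle\xi_n\rangle\subset\langle\xi_{n-1},\xi_n\rangle\subset\cdots$.

For a finite-dimensional filtered space $W$, let $\wt(W)$ be the sum of the weights of a basis compatible with the filtration.
This number is additive for a subspace and the quotient by it, taken with the induced filtrations.
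If $W\subset\kappa[\xi]$, then $\wt(W)$ is the least total weight of a set of monomials
onto whose span $W$ projects isomorphically.
Hence $\wt(W)$ can only go up when $W$ and the flag are specialized.

Let $U$ be a smooth variety of dimension $n$ with \'etale coordinates $x_1,\ldots,x_n$, and let $K=\CC(U)$.
Fix a prime divisor $F$ over $U$ with center $Z$.
Let $\OO\subset K$ be its valuation ring, and let $\kappa=\CC(F)$ be the residue field.
Choose \'etale coordinates $u_1,\ldots,u_n$ near a general point of $F$ such that $F=\{u_1=0\}$.
We have two lattices in $\Omega_K$:
$$
M=\bigoplus_{i=1}^n\OO\,dx_i\ \subset\ M^{\log}=\OO\,\frac{du_1}{u_1}\oplus\OO\,du_2\oplus\cdots\oplus\OO\,du_n.
$$
There are a basis $\xi_1,\ldots,\xi_n$ of $M$ and integers $0\leqslant w_1\leqslant\cdots\leqslant w_n$
such that the forms $u_1^{-w_i}\xi_i$ are a basis of $M^{\log}$.
Taking determinants, we get
\begin{equation}
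\label{equation:sum}
w_1+\cdots+w_n=A(F).
\end{equation}
The map $M\otimes\kappa\to M^{\log}\otimes\kappa$ is the pull back of forms to $F$.
Thus the $\xi_i$ with $w_i>0$ cut out the tangent space to $Z$ at its generic point.

Every regular function $f$ on $U$ has a Taylor series $f(x+dx)\in\OO[[\xi_1,\ldots,\xi_n]]$.
Let $R$ be a space of regular functions on $U$ of dimension $N<\infty$.
We extend Taylor series to $\OO\otimes_\CC R$ by $\OO$-linearity.

\begin{theorem}
\label{theorem:Wronskian}
Let $g_1,\ldots,g_N\in\OO\otimes_\CC R$, and let $h_i\in\OO[\xi]$ be the homogeneous term of lowest degree in the Taylor series of $g_i$.
Suppose that the reductions of $h_1,\ldots,h_N$ span an $N$-dimensional subspace $W\subset\kappa[\xi]$.
Then every basis $s_1,\ldots,s_N$ of $R$ satisfies
$$
\sum_{i=1}^N\ord_F(s_i)\leqslant\wt(W).
$$
\end{theorem}

\begin{proof}
Filter $K\otimes_\CC R$ by the order of the Taylor series, that is, by the order of vanishing along the diagonal of $U\times U$.
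The associated graded space lies in $\mathrm{Sym}\,\Omega_K$.
This gives a map
$$
\Lambda^N\big(K\otimes_\CC R\big)\longrightarrow\Lambda^N\big(\mathrm{Sym}\,\Omega_K\big)
$$
that does not depend on coordinates. Let $\mathcal{W}$ be the image of $s_1\wedge\cdots\wedge s_N$.
We compute it in two ways.

First, put $\zeta_1=du_1/u_1$ and $\zeta_i=du_i$ for $i\geqslant 2$, and expand
$$
s_i\big(u_1(1+\zeta_1),u_2+\zeta_2,\ldots,u_n+\zeta_n\big)=\sum_\alpha s_{i,\alpha}\zeta^\alpha.
$$
The derivations $u_1\partial_{u_1},\partial_{u_2},\ldots,\partial_{u_n}$ preserve all ideals of $\OO$,
so that $\ord_F(s_{i,\alpha})\geqslant\ord_F(s_i)$.
Consider a non-zero coordinate of $\mathcal{W}$ in the basis formed by wedge products of monomials in $\zeta$.
In each degree, it involves as many monomials as the dimension of the corresponding graded piece of $K\otimes_\CC R$.
Hence it equals the corresponding maximal minor of the matrix $(s_{i,\alpha})$,
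since this minor becomes block triangular in a basis compatible with the filtration.
We conclude that
\begin{equation}
\label{equation:divisible}
\mathcal{W}\in u_1^{\sum\ord_F(s_i)}\Lambda^N\big(\mathrm{Sym}\,M^{\log}\big).
\end{equation}

Second, the reductions of $g_1,\ldots,g_N$ are linearly independent, because their lowest terms are.
So $g_1,\ldots,g_N$ is a basis of $\OO\otimes_\CC R$, and $\mathcal{W}$ equals $h_1\wedge\cdots\wedge h_N$ up to a unit.
By the description of $\wt(W)$ above, some wedge product of monomials in $\xi$ of total weight $\wt(W)$
appears in $\mathcal{W}$ with a unit coefficient.
In the basis $u_1^{-w_i}\xi_i$ of $M^{\log}$, this coefficient has order exactly $\wt(W)$.
It remains to compare this with \eqref{equation:divisible}.
\end{proof}

\begin{example}
Let $U=\CC^n\subset\PP^n$, and let $R$ consist of all polynomials of degree at most $k$.
We can take $W$ to be the space of all polynomials in $\xi$ of degree at most $k$.
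Then $\wt(W)=\frac{Nk}{n+1}A(F)$ by \eqref{equation:sum}.
This recovers the inequality $\delta(\PP^n)\geqslant 1$.
\end{example}

We will also need two known facts.

\begin{lemma}[{\cite[Proposition~3.1]{AZ}}]
\label{lemma:compatible}
Fix a filtration on $H^0(X,kH)$.
If $(X,\lambda D)$ is log canonical at $P$ whenever $D$ comes from a basis compatible with this filtration,
then the same holds for every $k$-basis type divisor $D$.
\end{lemma}

\begin{proof}
For a given $F$, the number $\ord_F(D)$ is largest for bases compatible with $\ord_F$.
Any two filtrations have a common compatible basis.
\end{proof}

\begin{lemma}[{cf. \cite[Proposition~8.14]{Kollar}}]
\label{lemma:initial}
Give the coordinates on $\CC^n$ positive integer weights $w_1,\ldots,w_n$.
Let $f$ be a convergent power series, and let $\lambda>0$ satisfy $\lambda w(f)\leqslant\sum w_i$.
If $(\CC^n,\lambda\,\mathrm{div}(\ini(f)))$ is log canonical away from the origin,
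then $(\CC^n,\lambda\,\mathrm{div}(f))$ is log canonical at the origin.
\end{lemma}

\begin{proof}
Consider the orbifold chart of the weighted blow up given by $x_1=\tau^{w_1}$ and $x_i=\tau^{w_i}x_i^\prime$ for $i\geqslant 2$.
Write $f=\tau^{w(f)}\widetilde{f}$. The log pull back of the boundary is
$$
\Big(1-\sum w_i+\lambda w(f)\Big)\mathrm{div}(\tau)+\lambda\,\mathrm{div}(\widetilde{f}),
$$
and its first coefficient is at most $1$.
The restriction of $\widetilde{f}$ to $\tau=0$ is $\ini(f)(1,x_2^\prime,\ldots,x_n^\prime)$.
With coefficient $\lambda$, it defines a log canonical pair,
because the product of this pair with $\CC^*$ is \'etale over the given pair on $\{x_1\neq 0\}$.
Now apply inversion of adjunction, and repeat the argument in the other charts.
\end{proof}

\section{Multiplicity estimates}
\label{section:mult}

From now on, the numbers $d_k$ are those of a cubic threefold and its hyperplane section:
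$$
\sum_{k\geqslant 0}d_kT^k=\frac{1-T^3}{(1-T)^5}.
$$
We write $\epsilon_k$ for a number that depends only on $k$ and tends to zero.

Let $q$ and $c$ be coprime forms of degrees $2$ and $3$ in $\kappa[\xi_1,\xi_2,\xi_3]$,
where $\kappa$ is algebraically closed of characteristic zero.

\begin{definition}
The pair $(q,c)$ is \emph{good} if every point of the scheme $\{q=c=0\}\subset\PP^2$
has multiplicity at most $3$ and is a smooth point of the conic $\{q=0\}$.
\end{definition}

Being coprime and being good are open conditions.
Choose a set $\mathfrak{B}$ of monomials that gives a basis of $\kappa[\xi]/(q,c)$.
It has six elements in each degree $\geqslant 3$, and it is a basis of $\kappa[\xi]$ over $\kappa[q,c]$.
Let $W_k(q,c)$ be the span of the products
\begin{equation}
\label{equation:basis}
q^ac^b\mu,\qquad \mu\in\mathfrak{B},\qquad a+2b+\deg\mu\leqslant k.
\end{equation}
The span does not change if we allow $\mu$ to be any monomial.
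There are exactly $d_k$ products in \eqref{equation:basis}, since
$$
\frac{(1-T^2)(1-T^3)}{(1-T)^3}\cdot\frac{1}{(1-T)^2(1-T^2)}=\frac{1-T^3}{(1-T)^5}.
$$
Up to $O(1)$, the mean values of $a$, $b$ and $\deg\mu$ over these products are
\begin{equation}
\label{equation:means}
\frac{k}{4},\qquad \frac{k}{8},\qquad \frac{k}{4}.
\end{equation}

\begin{lemma}
\label{lemma:linear}
Let $0\leqslant w_1\leqslant w_2\leqslant w_3$ and $A=w_1+w_2+w_3$.
Suppose that $(q,c)$ is good, or that $q(1,0,0)\neq 0$. Then
$$
\wt\big(W_k(q,c)\big)\leqslant\Big(\frac{3}{8}+\epsilon_k\Big)Akd_k.
$$
\end{lemma}

\begin{proof}
All implied constants in this proof are absolute.

Suppose first that $(q,c)$ is good and the conic is singular.
In suitable linear coordinates, we have $q=\eta_1\eta_2$ and $c\equiv\eta_3^3$ modulo $(\eta_1,\eta_2)$.
Choose a one-parameter subgroup that is diagonal in these coordinates, has distinct weights, and degenerates $c$ to $\eta_3^3$.
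Apply it simultaneously to $(q,c)$ and to the flag.
The limit of the flag is a coordinate flag.
By semicontinuity, we may assume that $c=\eta_3^3$ and that the $\eta_i$ are a permutation of the $\xi_i$.
Then the products \eqref{equation:basis} are monomials, and $\mathfrak{B}$ consists of $\eta_1^i\eta_3^l$ and $\eta_2^i\eta_3^l$ with $l\leqslant 2$.
By \eqref{equation:means}, each variable has mean exponent $\frac{3k}{8}+O(1)$, as required.

In the remaining cases, put $t=w(q)$, and give $B=\kappa[\xi]/(q)$ the quotient filtration.
Its component $B_i$ of degree $i$ has dimension $2i+1$. We claim that
\begin{equation}
\label{equation:claim}
\frac{\wt(c^bB_i)}{2i+1}\leqslant 3b(A-t)+\frac{i(2A-t)}{4}+O(A).
\end{equation}

Let us deduce the lemma from this. Assign to the product $q^ac^b\mu$ the number
\begin{equation}
\label{equation:formal}
at+3b(A-t)+\frac{t}{2}\deg\mu.
\end{equation}
The space $c^bB_i$ has the basis $c^{b^\prime}\mu$ with $b^\prime\geqslant b$ and $3b^\prime+\deg\mu=3b+i$.
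Over this basis, the means of $b^\prime$ and $\deg\mu$ are $b+\frac{i}{6}+O(1)$ and $\frac{i}{2}+O(1)$.
So the right hand side of \eqref{equation:claim} is the mean of the numbers assigned to these products, up to $O(A)$.
Now filter $W_k(q,c)$ by the powers of $q$.
Division by $q^a$ identifies the $a$-th graded piece with a graded subspace of $B$,
whose components all have the form $c^bB_i$.
The weight of an element of this piece is at most $at$ plus the weight of its image in $B$.
Hence $\wt(W_k(q,c))/d_k$ is at most the mean of \eqref{equation:formal} over the products \eqref{equation:basis}, up to $O(A)$.
By \eqref{equation:means}, this mean is
$$
\frac{kt}{4}+\frac{3k(A-t)}{8}+\frac{kt}{8}+O(A)=\frac{3kA}{8}+O(A).
$$

It remains to prove \eqref{equation:claim}. Put $j=3b+i$.

Suppose that $q(1,0,0)\neq 0$. Then $t=2w_1$, and the monomials of degree $j$ that are not divisible by $\xi_1^2$
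form a compatible basis of $B_j$.
The $2i+1$ largest weights in this basis have mean
$$
3bw_3+\frac{i(w_2+w_3)}{2}+O(A).
$$
This gives \eqref{equation:claim}, because $w_3\leqslant A-2w_1$.

Finally, suppose that $(q,c)$ is good, the conic is smooth, and $q(1,0,0)=0$.
The line $\xi_3=0$ passes through $[1:0:0]$.
Choose coordinates such that $q=\eta_0\eta_2-\eta_1^2$, this point is $\eta_1=\eta_2=0$,
and this line is $\eta_2=0$ if it is tangent to the conic and $\eta_1=0$ if it is not.
Our filtration is then monomial in $\eta_0,\eta_1,\eta_2$.
Denote their weights by $\alpha,\gamma,\beta$, so that $\alpha=w_1$ and $t=\min\{\alpha+\beta,2\gamma\}$.

The substitution $(\eta_0,\eta_1,\eta_2)=(1,s,s^2)$ identifies $B_j$ with the space of polynomials in $s$ of degree at most $2j$.
The powers $s^l$ form a compatible basis.
The weight $\phi(l)$ of $s^l$ is the largest weight of a monomial of degree $j$ that maps to $s^l$.
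Replacing one factor $\eta_0$ by $\eta_1$, we see that $\phi$ is non-decreasing for $l\leqslant j$.
Swapping $\eta_0$ and $\eta_2$, we see that $\phi(2j-l)\geqslant\phi(l)$ for $l\leqslant j$.
Therefore $\phi(l^\prime)\geqslant\phi(l)$ whenever $l\leqslant l^\prime\leqslant 2j-l$.

Let $e$ be the order of $c$ at $s=0$. Then $e\leqslant 3$, and the elements of $c^bB_i$ vanish at $s=0$ to orders $eb,\ldots,eb+2i$.
Moving this interval to the right one step at a time, we get
$$
\wt(c^bB_i)\leqslant\sum_{l=eb}^{eb+2i}\phi(l)\leqslant\sum_{l=3b}^{3b+2i}\phi(l).
$$
If $\alpha+\beta\leqslant 2\gamma$, the last sum is the total weight of the monomials $\eta_1^{3b}\nu$,
where $\nu$ has degree $i$ and is not divisible by $\eta_0\eta_2$.
Their mean weight is $3b\gamma+\frac{i}{4}(\alpha+\beta+2\gamma)+O(A)$, which is the right hand side of \eqref{equation:claim}.
If $\alpha+\beta>2\gamma$, then $\phi(l)=j\alpha+\frac{l}{2}(\beta-\alpha)+O(A)$,
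so that the terms of the last sum have mean $\frac{1}{2}(3b+i)(\alpha+\beta)+O(A)$.
This also gives \eqref{equation:claim}, because now $\frac{\alpha+\beta}{2}=\frac{2A-t}{4}\leqslant A-t$.
\end{proof}

The following setting includes both cubic threefolds and the degenerations that we need.
Let $U$ be a smooth threefold with \'etale coordinates $x_1,x_2,x_3$, and let $y$ and $z$ be regular functions on $U$.
Put
$$
R_k(y,z)=\big\langle\, x^\alpha y^az^b\ \big|\ |\alpha|+a+2b\leqslant k\,\big\rangle.
$$
For a point $p\in U$, let $q_p$ be the quadratic term of the Taylor series of $y$ at $p$,
and let $c_p$ be the cubic term of the Taylor series of $z$ at $p$.

\begin{theorem}
\label{theorem:mult}
Suppose that $\dim R_k(y,z)\leqslant d_k$.
Let $F$ be a prime divisor over $U$ with center $Z$, and let $p$ be a general point of $Z$.
Suppose that $q_p$ and $c_p$ are coprime, and that either $(q_p,c_p)$ is good,
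or $q_p$ does not vanish identically on the tangent space to $Z$.
Then $\dim R_k(y,z)=d_k$, and every basis $s_1,\ldots,s_{d_k}$ of this space satisfies
$$
\frac{1}{kd_k}\sum_{i=1}^{d_k}\ord_F(s_i)\leqslant\Big(\frac{3}{8}+\epsilon_k\Big)A(F).
$$
\end{theorem}

\begin{proof}
We use the notation of Section~\ref{section:tools}, and write $R_k=R_k(y,z)$.
The Taylor series of $1\otimes x_i-x_i\otimes 1$ is $dx_i$.
So we may regard polynomials in $\OO[\xi]$ of degree at most $k$ as elements of $\OO\otimes R_k$.
Subtract from $y$ its Taylor polynomial of degree one, and from $z$ its Taylor polynomial of degree two.
We obtain $y^\prime\in\OO\otimes R_1$ and $z^\prime\in\OO\otimes R_2$.
Their lowest terms reduce to the forms $q$ and $c$ attached to the generic point of $Z$.

Consider the $d_k$ elements $(y^\prime)^a(z^\prime)^b\mu\in\OO\otimes R_k$, indexed as in \eqref{equation:basis}.
Their lowest terms reduce to a basis of $W_k(q,c)$.
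Hence $\dim R_k=d_k$, and Theorem~\ref{theorem:Wronskian} applies with $W=W_k(q,c)$.
If $q$ is non-zero on the tangent space to $Z$,
then a linear change of those $\xi_i$ that have weight zero gives $q(1,0,0)\neq 0$.
Now the assertion follows from \eqref{equation:sum} and from Lemma~\ref{lemma:linear},
applied over the algebraic closure of $\kappa$.
\end{proof}

\section{Proof of the main result}
\label{section:proof}

Let $X$ be a smooth cubic threefold, let $H$ be its hyperplane section, and let $P\in X$.
Since $-K_X\sim 2H$, we have $\delta_P(X)=\frac{1}{2}\delta_P(H)$.
Choose coordinates $x_0,x_1,x_2,x_3,y$ such that $P=[1:0:0:0:0]$ and $X$ is given by
\begin{equation}
\label{equation:cubic}
x_0^2y=x_0(q+\ell y)+c+yQ.
\end{equation}
Here $q$ and $c$ are forms of degrees $2$ and $3$ in $x_1,x_2,x_3$,
while $\ell$ and $Q$ are forms of degrees $1$ and $2$ in $x_1,x_2,x_3,y$.
The lines through $P$ are parametrized by $\{q=c=0\}$.
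The surface $T_P$ is given by $y=x_0q+c=0$.
It has isolated singularities, because the Gauss map of a smooth hypersurface of degree at least two is finite.

Put $x_0=1$. Then $x_1,x_2,x_3$ are \'etale coordinates near $P$, and $y$ is a power series in them.
Identify $H^0(X,kH)$ with a space of functions $R_k$.
Then $R_k=R_k(y,z)$ for any $z\in R_2$.

Fix $z\in R_2$ and coprime positive weights $w=(w_1,w_2,w_3)$, which are no longer assumed to be ordered.
Let $E$ be the exceptional divisor of the corresponding weighted blow up of $P$.
Put $A=A(E)=w_1+w_2+w_3$, and put $y_0=\ini(y)$ and $z_0=\ini(z)$.
From now on, $q_p$ and $c_p$ are the forms attached to the polynomials $y_0$ and $z_0$ at a point $p\in\CC^3$.
Let $\CC^*$ act on $\CC^3$ with weights $w$. The orbit of $p$ has tangent vector
$$
\vec{p}=(w_1p_1,w_2p_2,w_3p_3).
$$
Consider the following condition:
\begin{itemize}
\item[$(\star)$] for every $p\neq 0$, the forms $q_p$ and $c_p$ are coprime,
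and either $(q_p,c_p)$ is good or $q_p(\vec{p})\neq 0$.
\end{itemize}
It is enough to check it at one point of each orbit.

\begin{lemma}
\label{lemma:reduction}
Suppose that $(\star)$ holds. Then the initial forms of the elements of $R_k$ span $R_k(y_0,z_0)$.
If moreover $\frac{A}{2S_H(E)}\leqslant\frac{4}{3}$, then $\delta_P(X)=\frac{A}{2S_H(E)}$.
\end{lemma}

\begin{proof}
The span of the initial forms has dimension $d_k$ and contains $R_k(y_0,z_0)$.
Applying Theorem~\ref{theorem:mult} to any divisor whose center is the closure of a non-zero orbit,
we see that the two spaces coincide.

Let $\lambda<A/S_H(E)$, so that $\lambda<\frac{8}{3}$, and let $k\gg 1$.
Take a basis $s_1,\ldots,s_{d_k}$ of $R_k$ that is compatible with $\ord_E$.
Let $D$ be the corresponding $k$-basis type divisor, and let $D_0$ be defined in the same way by the polynomials $\ini(s_i)$.
These polynomials form a basis of $R_k(y_0,z_0)$.

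We claim that $(\CC^3,\lambda D_0)$ is log canonical away from the origin.
This pair is $\CC^*$-invariant.
Using an equivariant log resolution, it is enough to consider divisors $F$ whose centers $Z\neq\{0\}$ are invariant.
Such a center is tangent to $\vec{p}$ at its general point $p$.
Thus $(\star)$ and Theorem~\ref{theorem:mult} give
$$
\lambda\,\ord_F(D_0)\leqslant\lambda\Big(\frac{3}{8}+\epsilon_k\Big)A(F)\leqslant A(F),
$$
which proves the claim.

We also have $\lambda\,\ord_E(D)\leqslant A$, because $\ord_E(D)$ tends to $S_H(E)$.
So $(X,\lambda D)$ is log canonical at $P$ by Lemma~\ref{lemma:initial}.
Lemma~\ref{lemma:compatible} now gives $\delta_P(H)\geqslant A/S_H(E)$.
The opposite inequality follows from \eqref{equation:delta}.
\end{proof}

To find $S_H(E)$, we use the Hilbert series of $\bigoplus_kR_k(y_0,z_0)$,
in which $T$ records $k$ and $u$ records the weight.
It has a pole of order four at $T=1$ when $u=1$.
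If it has the form $\prod(1-T^{e_j}u^{t_j})/\prod(1-T^{a_i}u^{b_i})$, then differentiating it at $u=1$ gives
\begin{equation}
\label{equation:S}
S_H(E)=\frac{1}{4}\Big(\sum_i\frac{b_i}{a_i}-\sum_j\frac{t_j}{e_j}\Big).
\end{equation}

We prove Theorem~\ref{theorem:local} by going through five cases:
\begin{enumerate}
\item the pair $(q,c)$ is good;
\item $q$ has rank $3$, and $(q,c)$ is not good;
\item $q$ has rank $2$, and $(q,c)$ is not good;
\item $q$ has rank $1$;
\item $q=0$.
\end{enumerate}
The normal forms of $T_P$ that appear below are classical (cf. \cite{BW}).
We will repeatedly use the following consequence of the Vandermonde formula:
\begin{equation}
\label{equation:terms}
\text{\emph{non-zero roots of a polynomial with at most four terms have multiplicity} $\leqslant 3$.}
\end{equation}

\subsection{Case 1}
Here either $q$ has rank $3$ and $m\leqslant 3$, or $q$ has rank $2$ and $c$ does not vanish on its kernel.
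The singularity of $T_P$ is $\mathrm{A}_1$ or $\mathrm{A}_2$, respectively.
Put $z=y-q-\ell y$. By \eqref{equation:cubic}, the lowest terms of $y$ and $z$ at $P$ are $q$ and $c$.
Since being good is an open condition, Theorem~\ref{theorem:mult} applies to all divisors over a neighborhood of $P$ in $X$.
Thus $\delta_P(H)\geqslant\frac{8}{3}$.

For $w=(1,1,1)$, the initial forms of the elements of $R_k$ span $W_k(q,c)$.
Hence $S_H(E)=\frac{2}{4}+\frac{3}{8}+\frac{1}{4}=\frac{9}{8}$ by \eqref{equation:means}.
This gives $\delta_P(X)=\frac{4}{3}$.

\subsection{Case 2}
Here $m\in\{4,5,6\}$.
We may assume that $q=x_1x_3-x_2^2$ and that $c(1,s,s^2)$ vanishes to order $m$ at $s=0$.
Adding a linear form in $x_1,x_2,x_3$ to $x_0$ preserves the shape of \eqref{equation:cubic} and changes $c$ by a multiple of $q$.
So we may assume that $c$ is a combination of the monomials $x_1x_3^2$, $x_2x_3^2$, $x_3^3$,
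which restrict to $s^4$, $s^5$, $s^6$ on the conic.
Let $c_0$ be the term of $c$ that restricts to $\sigma s^m$, where $\sigma\neq 0$.
Let $\rho$ be the coefficient of $x_1^2$ in $Q$.
Then $\rho\neq 0$, because $X$ is smooth at $[0:1:0:0:0]$.

Take $w=(m-2,m-1,m)$ and $z=y-q-\ell y=c+yQ$. Then
$$
y_0=q,\qquad z_0=c_0+\rho x_1^2q,
$$
and these polynomials have weights $t_2=2m-2$ and $t_3=4m-6$.
For every $p$, we have $q_p=q$ and
$$
c_p(1,s,s^2)=\sigma s^m+\rho\big(p_1s^2-2p_2s+p_3\big).
$$
Viewed as a binary sextic, this has multiplicity $6-m\leqslant 2$ at infinity.
If $p\neq 0$, it has multiplicity at most $2$ at $s=0$.
By \eqref{equation:terms}, the pair $(q_p,c_p)$ is good for $p\neq 0$, so that $(\star)$ holds.

The forms $q$ and $c_0$ are coprime and weighted homogeneous.
Hence the products $y_0^az_0^b\mu$, indexed as in \eqref{equation:basis} for the pair $(q,c_0)$,
are a weighted homogeneous basis of $R_k(y_0,z_0)$. The Hilbert series is therefore
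$$
\frac{(1-T^2u^{t_2})(1-T^3u^{t_3})}{(1-T)(1-Tu^{t_2})(1-T^2u^{t_3})\prod_{i=1}^3(1-Tu^{w_i})}.
$$
By \eqref{equation:S}, we get $4S_H(E)=A+\frac{t_2}{2}+\frac{t_3}{6}=\frac{14m-15}{3}$.
Now Lemma~\ref{lemma:reduction} gives
$$
\delta_P(X)=\frac{18(m-1)}{14m-15},
$$
which is $\frac{54}{41}$, $\frac{72}{55}$, $\frac{30}{23}$ for $m=4,5,6$.

\subsection{Case 3}
In this case and the next two, we take $z=y$.
By \eqref{equation:cubic}, both $y_0$ and $z_0$ equal $g=\ini(q+c)$.
This polynomial will always have degree $3$, so that $c_p$ is its cubic part and does not depend on $p$.
Denote by $C\subset\PP^2$ the curve that this cubic part defines.
The ring $\bigoplus_kR_k(y_0,z_0)$ is the homogeneous coordinate ring of the cubic threefold $y=g(x)$.
If $t=w(g)$, then \eqref{equation:S} gives $4S_H(E)=A+t-\frac{t}{3}$.
We will always have $4t\geqslant 3A$. Thus, once $(\star)$ is checked, Lemma~\ref{lemma:reduction} gives
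\begin{equation}
\label{equation:value}
\delta_P(X)=\frac{6A}{3A+2t}.
\end{equation}

Call a point $p\neq 0$ \emph{special} if $C$ contains a singular point of the conic $\{q_p=0\}$.
To check $(\star)$, it is enough to show two things.
First, for every $p\neq 0$, all local intersection numbers of this conic with $C$ are at most $3$.
Second, $q_p(\vec{p})\neq 0$ for every special $p$.

Now suppose that $q=q(x_1,x_2)$ has rank $2$ and $(q,c)$ is not good.
Then $c(0,0,1)=0$, so that $c\equiv a(x_1,x_2)x_3^2$ modulo $(x_1,x_2)^2$ for a linear form $a$.
This form is non-zero, since otherwise $T_P$ is singular along a line.

If $a$ does not divide $q$, we may assume that $a=x_1$ and $q=x_1^2+x_2^2$.
If it does, we may assume that $a=x_2$ and $q=x_1x_2$.
In the latter case, $c$ contains $x_1^2x_3$ or $x_1^3$, because $T_P$ is irreducible.
We distinguish these according to whether $x_1^2x_3$ occurs.
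After scaling, we obtain three possibilities:
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}
\hline
P\in T_P & w & t & g\\
\hline
\mathrm{A}_3 & (2,2,1) & 4 & x_1^2+x_2^2+x_1x_3^2\\
\mathrm{A}_4 & (2,3,1) & 5 & x_1x_2+x_2x_3^2+x_1^2x_3\\
\mathrm{A}_5 & (2,4,1) & 6 & x_1x_2+x_2x_3^2+x_1^3\\
\hline
\end{array}
$$

\emph{Type $\mathrm{A}_3$.} We have
$$
q_p=x_1^2+x_2^2+2p_3x_1x_3+p_1x_3^2.
$$
The curve $C$ consists of the line $x_1=0$ and the double line $x_3=0$.
The conic misses their common point, and it meets $x_3=0$ in two distinct points.
So all intersection numbers are at most $2$.
The conic is singular only if $p_1=p_3^2$, and then its singular point is $[-p_3:0:1]$.
This point lies on $C$ only if $p_3=0$.
Thus the only special orbit is that of $p=(0,1,0)$, where $q_p(\vec{p})=4$.

\emph{Type $\mathrm{A}_4$.} We have
$$
q_p=x_1x_2+p_3x_1^2+2p_1x_1x_3+2p_3x_2x_3+p_2x_3^2.
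$$
The curve $C$ consists of the line $x_3=0$ and the conic parametrized by $[s:-s^2:1]$. They meet only at $s=\infty$.
The restrictions of $q_p$ to these components are
$$
x_1(x_2+p_3x_1)\qquad\text{and}\qquad -s^3-p_3s^2+2p_1s+p_2.
$$
So the intersection number is $2$ at $s=\infty$ and at most $3$ elsewhere.
The singular points of $\{q_p=0\}$ are given by
$$
x_2+2p_3x_1+2p_1x_3=x_1+2p_3x_3=p_1x_1+p_3x_2+p_2x_3=0.
$$
There are none with $x_3=0$. Substituting $[s:-s^2:1]$, we get $p=(s^2,-\frac{3}{2}s^3,-\frac{1}{2}s)$.
Thus the only special orbit is that of $p=(4,12,1)$.
There $q_p=(x_1+2x_3)(x_1+x_2+6x_3)$ and $\vec{p}=(8,36,1)$, so that $q_p(\vec{p})=500$.

\emph{Type $\mathrm{A}_5$.} We have
$$
q_p=x_1x_2+3p_1x_1^2+2p_3x_2x_3+p_2x_3^2.
$$
The curve $C$ is the cuspidal cubic parametrized by $[s:-s^3:1]$. The restriction of $q_p$ to it is
$$
-s^4-2p_3s^3+3p_1s^2+p_2.
$$
So the intersection number is $2$ at $s=\infty$.
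It is at most $3$ at $s=0$ since $p\neq 0$, and at most $3$ elsewhere by \eqref{equation:terms}.
The singular points of the conic are given by
$$
x_2+6p_1x_1=x_1+2p_3x_3=p_3x_2+p_2x_3=0.
$$
There are none with $x_3=0$. Substituting $[s:-s^3:1]$, we get $p=(p_1,0,0)$ if $s=0$,
and $p=(\frac{1}{6}s^2,-\frac{1}{2}s^4,-\frac{1}{2}s)$ otherwise.
For $p=(1,0,0)$, we have $q_p(\vec{p})=12$.
For $p=(\frac{2}{3},-8,1)$, we have $q_p=(x_1+2x_3)(2x_1+x_2-4x_3)$ and $\vec{p}=(\frac{4}{3},-32,1)$,
so that $q_p(\vec{p})=-\frac{1000}{9}$.

Thus $(\star)$ holds for all three types, and \eqref{equation:value} gives the values $\frac{30}{23}$, $\frac{9}{7}$, $\frac{14}{11}$.

\subsection{Case 4}
We may assume that $q=x_1^2$.
The binary cubic $c(0,x_2,x_3)$ is non-zero, so we may assume that it is $x_2^3+x_3^3$, $x_2^2x_3$ or $x_2^3$.
In the last two cases, $c$ contains $x_1x_3^2$, since otherwise $T_P$ is singular along the line $x_1=x_2=0$.
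After scaling, we again have three possibilities:
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}
\hline
P\in T_P & w & t & g\\
\hline
\mathrm{D}_4 & (3,2,2) & 6  & x_1^2+x_2^3+x_3^3\\
\mathrm{D}_5 & (4,3,2) & 8  & x_1^2+x_1x_3^2+x_2^2x_3\\
\mathrm{E}_6 & (6,4,3) & 12 & x_1^2+x_1x_3^2+x_2^3\\
\hline
\end{array}
$$
In each of them, the conic $\{q_p=0\}$ misses $[1:0:0]$, which is the only singular point of $C$.

\emph{Type $\mathrm{D}_4$.} We have $q_p=x_1^2+3p_2x_2^2+3p_3x_3^2$.
The curve $C$ is a union of three lines through $[1:0:0]$, so all intersection numbers are at most $2$.
A singular point of the conic that lies on $C$ has $x_1=0$ and $x_2x_3\neq 0$, which forces $p_2=p_3=0$.
For $p=(1,0,0)$, we have $q_p(\vec{p})=9$.

\emph{Type $\mathrm{D}_5$.} We have
$$
q_p=x_1^2+2p_3x_1x_3+p_3x_2^2+2p_2x_2x_3+p_1x_3^2.
$$
The curve $C$ consists of the line $x_3=0$ and the conic parametrized by $[-s^2:s:1]$.
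The restrictions of $q_p$ to them are
$$
x_1^2+p_3x_2^2\qquad\text{and}\qquad s^4-p_3s^2+2p_2s+p_1.
$$
Since $p\neq 0$, all intersection numbers are at most $3$ by \eqref{equation:terms}.
The singular points of $\{q_p=0\}$ are given by
$$
x_1+p_3x_3=p_3x_2+p_2x_3=p_3x_1+p_2x_2+p_1x_3=0.
$$
A solution with $x_3=0$ forces $p_2=p_3=0$. Substituting $[-s^2:s:1]$, we get $p=(2s^4,-s^3,s^2)$.
For $p=(1,0,0)$, we have $q_p(\vec{p})=16$.
For $p=(2,-1,1)$, we have $q_p=(x_1+x_3)^2+(x_2-x_3)^2$ and $\vec{p}=(8,-3,2)$, so that $q_p(\vec{p})=125$.

\emph{Type $\mathrm{E}_6$.} We have
$$
q_p=x_1^2+2p_3x_1x_3+3p_2x_2^2+p_1x_3^2.
$$
The curve $C$ is the cuspidal cubic parametrized by $[-s^3:s:1]$. The restriction of $q_p$ to it is
$$
s^6-2p_3s^3+3p_2s^2+p_1.
$$
As before, all intersection numbers are at most $3$.
The singular points of the conic are given by
$$
x_1+p_3x_3=p_2x_2=p_3x_1+p_1x_3=0.
$$
Substituting $[-s^3:s:1]$, we get $p=(0,p_2,0)$ if $s=0$, and $p=(s^6,0,s^3)$ otherwise.
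For $p=(0,1,0)$, we have $q_p(\vec{p})=48$.
For $p=(1,0,1)$, we have $q_p=(x_1+x_3)^2$ and $q_p(\vec{p})=81$.

Thus $(\star)$ holds for all three types, and \eqref{equation:value} gives the values $\frac{14}{11}$, $\frac{54}{43}$, $\frac{26}{21}$.

\subsection{Case 5}
Now $P$ is an Eckardt point. This case is covered by \cite{AZ}, but our argument also applies.
Take $w=(1,1,1)$. Then $g=c$, and the curve $C$ is smooth.
The form $q_p=\sum p_i\partial_ic$ defines the polar conic of $C$ with respect to $[p]$.
It is non-zero, hence coprime to $c$, and $q_p(\vec{p})=3c(p)$.

Suppose that $c(p)=0$. Then the polar conic is smooth at $[p]$.
It cuts out on $C$ the divisor $2[p]+R$,
where $R$ is the sum of the four distinct ramification points of the projection $C\to\PP^1$ from $[p]$.
So the pair $(q_p,c)$ is good.
Thus $(\star)$ holds, and \eqref{equation:value} gives $\delta_P(X)=\frac{6}{5}$.

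This proves Theorem~\ref{theorem:local}.

\subsection{The global invariant}
By Theorem~\ref{theorem:local}, we have $\delta_P(X)\geqslant\frac{14}{11}$ if $q$ has rank at least $2$,
and $\delta_P(X)\leqslant\frac{14}{11}$ otherwise.
So Theorem~\ref{theorem:main} follows once we find a point where $q$ has rank at most $1$.

By \eqref{equation:cubic}, the polar quadric of $X$ with respect to $P$ is $(2x_0-\ell)y=q$.
Its rank is $2+\mathrm{rank}(q)$.
Since $X$ is not a cone, polar quadrics give a linear embedding of $\PP^4$ into the space $\PP^{14}$ of all quadrics.
The quadrics of rank at most $3$ form a closed subvariety of codimension $3$ in $\PP^{14}$,
so this subvariety meets the threefold $X$.
This proves Theorem~\ref{theorem:main}.

It remains to justify the examples mentioned in Section~\ref{section:intro}.
The Fermat cubic has the Eckardt point $[1:-1:0:0:0]$, so its $\delta$-invariant is $\frac{6}{5}$.
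A point of type $\mathrm{D}_5$ or $\mathrm{E}_6$, or an Eckardt point, imposes at least four conditions on $(q,c)$.
Hence a general cubic threefold has no such points, and its $\delta$-invariant is $\frac{14}{11}$.

\begin{example}
Let $X$ be given by $x_4^3=G(x_0,x_1,x_2,x_3)$, where $\Sigma=\{G=0\}$ is a smooth cubic surface without Eckardt points.
The conics residual to a line in $\Sigma$ cut out a pencil of degree two on it,
so one of them meets the line in a single point.
This conic is smooth there, since $\Sigma$ has no Eckardt points.
Thus $\Sigma$ has a plane section with a tacnode, and $X$ has a hyperplane section with an $\mathrm{E}_6$ singularity.

An Eckardt point of $X$ with $x_4=0$ would be an Eckardt point of $\Sigma$.
At an Eckardt point with $x_4\neq 0$, the polar quadric of $G$ would have rank one.
Then $G=x_0^3+G^\prime(x_1,x_2,x_3)$ in suitable coordinates, and the flexes of $G^\prime$ would give Eckardt points of $\Sigma$.
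Therefore $\delta(X)=\frac{26}{21}$.
\end{example}

\begin{example}
Let $X$ be the Klein cubic $x_0^2x_1+x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_0=0$.
The point $P=[1:0:0:0:0]$ has type $\mathrm{D}_5$.
Its stabilizer in $\mathrm{PSL}_2(\mathbb{F}_{11})$ has order $11$, so its orbit has $60$ points.
The points of $\PP^4$ whose polar quadrics have rank at most $3$ lie in the singular locus of the Hessian of $X$.
By a theorem of Klein (see \cite{AR}), this locus is an irreducible curve of degree $20$.
The Hessian matrix shows that the rank $\leqslant 3$ locus has Zariski tangent space $x_2=x_3=x_4=0$ at $P$.
This line is transversal to $X$, so the curve is not contained in $X$.
Hence it meets $X$ only in the orbit of $P$, and $\delta(X)=\frac{54}{43}$.
\end{example}

\end{document}
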